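\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\maps}{\colon\thinspace}
\newcommand{\PSL}{\mathrm{PSL}_2\CC}
\newcommand{\SL}{\mathrm{SL}_2\CC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{vft}[theorem]{Virtual Fibration Theorem}
\newtheorem*{main_theorem}{\ref{main_thm}. Theorem}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{Example}

\begin{document}

\title{Trace identities and commensurability of fibered knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Calegari and Dunfield that
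  prevents certain hyperbolic knot complements in $\ZZ/2\ZZ$-homology
  spheres from being commensurable to fibered ones.  The proof
  evaluates two relations among trace functions at a reducible
  character, and it needs no homological assumption on the non-fibered
  manifold.
\end{abstract}

\maketitle

\section{Introduction}

Agol and Wise \cite{Agol, Wise} answered a question of Thurston by
proving:
\begin{vft}
  Every hyperbolic 3-manifold of finite volume is finitely covered by
  a manifold that fibers over the circle.
\end{vft}
\noindent
So every commensurability class contains a fibered manifold.  The
theorem gives no control on the homology of that manifold, and it does
not settle the following question from \cite{CD}.
\begin{question}
  Which knot complements in rational homology spheres are
  commensurable to fibered ones?
\end{question}

Calegari and Dunfield found an obstruction in the geometric component
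$X_0(M)$ of the $\PSL$-character variety.  To state it, call a
1-cusped hyperbolic 3-manifold \emph{generic} if it is non-arithmetic
and the cusp of its orientable commensurator orbifold is
\emph{flexible}, meaning that the cross-section is a torus or
$S^2(2,2,2,2)$.  Call a representation into $\PSL$ \emph{integral} if
all its traces are algebraic integers.  We will give a new proof of
their result \cite[Thm.~6.1]{CD}:

\begin{main_theorem}
  Let $M_1$ be the complement of a knot in a $\ZZ/2\ZZ$-homology
  sphere, and assume $M_1$ is hyperbolic and generic.  If some
  non-integral reducible representation has its character in
  $X_0(M_1)$, then no fibered knot complement in a $\ZZ/2\ZZ$-homology
  sphere is commensurable to $M_1$.
\end{main_theorem}

The theorem has been applied to infinite families of 2-bridge knots in
\cite{HosteShanahan, MPvL}.  When both knots lie in $S^3$, Boileau,
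Boyer, Cebanu, and Walsh proved more by other methods: a non-fibered
hyperbolic knot without hidden symmetries is commensurable to no other
knot \cite{BBCW}.  For $\ZZ/2\ZZ$-homology spheres, the original proof
is the only earlier one we know.

That proof moves the reducible character to the fibered manifold
$M_2$.  It deforms the commensurator orbifold, and uses the
Culler--Shalen theory of ideal points to extend the character over the
orbifold group.  The resulting representation of $\pi_1(M_2)$ might be
irreducible and dihedral, which is ruled out by lifting a Seifert
surface and comparing peripheral subgroups.  Finally, the
representation is replaced by a non-abelian one with the same
character, whose eigenvalues are controlled by the fibration.

Here the character stays on $X_0(M_1)$, and none of these steps is
needed.  We use two relations among trace functions on a common finite
cover.  Each holds on the whole geometric component, so it can be
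evaluated at the reducible character.  The first says that traces are
unchanged by the commensurator.  It forces the eigenvalues on the fiber
group to be roots of unity.  The second says that every trace satisfies
a monic equation over the traces of the fiber group.  Together they
show that the character is integral.

The first relation is known.  It follows from the comparison of
geometric components due to Calegari and to Long and Reid
\cite{LongReid} (see \cite[\S 4]{CD}), and for symmetries of knots it
appears in \cite{LeachPetersen}.  We derive it directly from local
rigidity of manifolds.  The second is modeled on \cite[Lemma~5.5]{CD},
with an ideal in a trace ring taking the place of a finitely generated
group of translations.  Integral dependence over rings of peripheral
traces was studied by Chesebro \cite{Chesebro}.  As in \cite{CD}, the
homology of $M_2$ enters through its double cover.

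Section~\ref{background} states the standard facts that we use.
Sections~\ref{commensurator} and~\ref{integrality} prove the two
relations, and Section~\ref{proof} proves Theorem~\ref{main_thm}.  In
Section~\ref{hypotheses}, we note that the same proof works under
weaker homological hypotheses.

\section{Character varieties}\label{background}

All manifolds are orientable, and hyperbolic ones have finite volume.
For a finitely generated group $\Gamma$, let $X(\Gamma)$ be the affine
algebraic set of characters $\chi = \tr^2 \rho$ of representations
$\rho \maps \Gamma \to \PSL$.  Let $Y(\Gamma)$ be the affine algebraic
set of characters $\psi = \tr \rho$ of representations into $\SL$, and
write $I_\gamma(\psi) = \psi(\gamma)$.  The first fact is the one that
gives $Y(\Gamma)$ its coordinates \cite[Prop.~1.4.1]{CullerShalen}.

\begin{theorem}\label{fricke}
  For any finitely generated group $\Gamma$, the ring generated over
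  $\ZZ$ by the functions $I_\gamma$, for $\gamma \in \Gamma$, is
  finitely generated.
\end{theorem}

Now let $M = \HH^3/\Gamma$ be a cusped hyperbolic 3-manifold.  The
character $\chi_0$ of the inclusion $\Gamma \subset \PSL$ is the
\emph{holonomy character}, and the \emph{geometric component} $X_0(M)$
is the irreducible component of $X(\Gamma)$ through $\chi_0$.

The map $\psi \mapsto \psi^2$ identifies the quotient of $Y(\Gamma)$ by
the finite group $H^1(\Gamma; \ZZ/2\ZZ)$ with a union of connected
components of $X(\Gamma)$ \cite[Thm.~4.1]{Culler},
\cite[Prop.~4.2]{HeusenerPorti}.  Its image contains $\chi_0$
\cite[Prop.~3.1.1]{CullerShalen}.  Hence we can fix an irreducible
closed subvariety $Y_0(M) \subset Y(\Gamma)$ which maps onto $X_0(M)$.

The last fact is Thurston's local rigidity theorem.

\begin{theorem}\label{rigidity}
  Let $\HH^3/\Gamma$ be a hyperbolic 3-manifold with one or more cusps.
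  Two characters in $X(\Gamma)$ which are close enough to $\chi_0$, and
  which agree on the parabolic elements of $\Gamma$, are equal.
\end{theorem}

The usual statement \cite[Thm.~B.1.2]{BoileauPorti} is that the traces
of one meridian from each cusp are local coordinates on $Y(\Gamma)$ at
a lift of $\chi_0$.  It gives the form above because
$\psi \mapsto \psi^2$ is an open map, and a trace near $2$, or near
$-2$, is determined by its square.

\section{Characters and the commensurator}\label{commensurator}

Let $M = \HH^3/\Gamma$ be a generic 1-cusped manifold, and let
$\Lambda$ be the commensurator of $\Gamma$ in $\PSL$.  Since $\Gamma$
is non-arithmetic, Margulis's theorem says that $\Lambda$ is a lattice
(see \cite{Borel}).  The commensurator orbifold is $\HH^3/\Lambda$.
Flexibility of its cusp means that, when a parabolic fixed point is
placed at $\infty$, its stabilizer in $\Lambda$ consists of maps
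$z \mapsto \pm z + b$.

\begin{lemma}\label{invariance}
  Let $N \subset \Gamma$ be a finite index normal subgroup of
  $\Lambda$.  Then every $\chi \in X_0(M)$ satisfies
  \[
    \chi(g \gamma g^{-1}) = \chi(\gamma)
    \quad \text{for all $g \in \Lambda$ and $\gamma \in N$.}
  \]
\end{lemma}

\begin{proof}
Fix $g$, and suppose first that $\gamma$ is parabolic with fixed point
$p$.  Both $p$ and $gp$ are parabolic fixed points of $\Gamma$.  As $M$
has one cusp, $gp = hp$ for some $h \in \Gamma$.  Then $h^{-1}g$ fixes
$p$, so by flexibility it conjugates $\gamma$ to $\gamma^{\pm 1}$.
Thus $g \gamma g^{-1} = h \gamma^{\pm 1} h^{-1}$, and the identity
holds for this $\gamma$ and every $\chi$.

So $\gamma \mapsto \chi(\gamma)$ and
$\gamma \mapsto \chi(g \gamma g^{-1})$ are two characters of $N$ that
agree on parabolics.  They vary continuously with $\chi$, and at
$\chi = \chi_0$ both are the holonomy character of $N$.  By
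Theorem~\ref{rigidity} for the manifold $\HH^3/N$, they are equal for
all $\chi$ near $\chi_0$.  The identity is polynomial in $\chi$ and
$X_0(M)$ is irreducible, so it holds on all of $X_0(M)$.
\end{proof}

\section{Normal subgroups and integral characters}\label{integrality}

Define $q_n \in \ZZ[z]$ by $q_0 = 0$, $q_1 = 1$, and
$q_{n+1} = z q_n - q_{n-1}$.  For $n \geq 1$, the polynomial $q_n$ is
monic of degree $n-1$.  If $A, C \in \SL$, the Cayley--Hamilton theorem
gives $A^n = q_n(\tr A) A - q_{n-1}(\tr A) I$, and so
$A^n C - C A^n = q_n(\tr A) (AC - CA)$.  Since
$\det(AC - CA) = 2 - \tr [A,C]$, taking determinants gives the
classical identity
\begin{equation}\label{commutator}
  2 - \tr [A^n, C] = q_n(\tr A)^2 \, \bigl( 2 - \tr [A,C] \bigr).
\end{equation}

\begin{lemma}\label{integral}
  Let $M = \HH^3/\Gamma$ be a cusped hyperbolic 3-manifold.  Let $K$ be
  a finitely generated non-abelian subgroup of $\Gamma$, and suppose
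  $\gamma \in \Gamma$ normalizes $K$.  If $\chi \in X_0(M)$ takes
  algebraic integer values on $K$, then $\chi(\gamma)$ is an algebraic
  integer.
\end{lemma}

\begin{proof}
Assume $\gamma \neq 1$.  Its centralizer in $\Gamma$ is abelian, so
some $k \in K$ does not commute with it.  As $\Gamma$ is discrete and
torsion-free, $\gamma$ and $k$ have no common fixed point on
$\partial \HH^3$.  Equivalently, $\tr [\gamma, k] \neq 2$ in the
holonomy representation.

We work in the domain $\CC[Y_0(M)]$.  Let $B$ be the subring generated
over $\ZZ$ by the trace functions of the elements of $K$.  By
Theorem~\ref{fricke} applied to $K$, the ring $B$ is finitely
generated, and hence Noetherian.  The functions
$c_n = 2 - I_{[\gamma^n, k]}$ lie in $B$, because $\gamma$ normalizes
$K$.  The chain of ideals $(c_1) \subset (c_1, c_2) \subset \cdots$
stabilizes, so for some $n \geq 2$ we have
\[
  c_n = b_1 c_1 + \dots + b_{n-1} c_{n-1}
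  \quad \text{with $b_j \in B$.}
\]
Now $c_j = q_j(I_\gamma)^2 c_1$ by (\ref{commutator}), and $c_1 \neq 0$
by the choice of $k$.  Cancelling $c_1$ gives
\[
  q_n(I_\gamma)^2 =
  b_1 q_1(I_\gamma)^2 + \dots + b_{n-1} q_{n-1}(I_\gamma)^2,
\]
which is a monic equation for $I_\gamma$ over $B$.  Evaluate it at a
point $\psi \in Y_0(M)$ with $\psi^2 = \chi$.  By hypothesis, each
$b_j(\psi)$ is an algebraic integer.  Therefore so are $\psi(\gamma)$
and $\chi(\gamma)$.
\end{proof}

\section{Reducible characters and fibered manifolds}\label{proof}

We can now prove:

\begin{theorem}\label{main_thm}
  Let $M_1$ be the complement of a knot in a $\ZZ/2\ZZ$-homology
  sphere, and assume $M_1$ is hyperbolic and generic.  If some
  non-integral reducible representation has its character in
  $X_0(M_1)$, then no fibered knot complement in a $\ZZ/2\ZZ$-homology
  sphere is commensurable to $M_1$.
\end{theorem}

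\begin{proof}
Let $M_2$ be a fibered knot complement in a $\ZZ/2\ZZ$-homology sphere
which is commensurable to $M_1$.  Let $\rho$ be any reducible
representation whose character $\chi$ lies in $X_0(M_1)$.  We must show
that $\rho$ is integral.

By Mostow--Prasad rigidity, we can regard both groups
$\Gamma_i = \pi_1(M_i)$ as finite index subgroups of the commensurator
$\Lambda$.  Write $\Gamma_2 = F \rtimes \langle t \rangle$, where the
fiber group $F$ is finitely generated, free, and non-abelian.  Let $G$
be the subgroup generated by the squares in $\Gamma_2$.  Since
$\Gamma_2/G = H_1(M_2; \ZZ/2\ZZ) = \ZZ/2\ZZ$, we have
$G = F \rtimes \langle t^2 \rangle$.  Choose a finite index normal
subgroup $N$ of $\Lambda$ inside $\Gamma_1 \cap G$, and set
$K = F \cap N$.  Then $K$ is normal in $N$.  It has finite index in
$F$, so it is finitely generated and non-abelian.

Conjugate $\rho$ so that each $\rho(\gamma)$ has the form
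$z \mapsto x(\gamma) z + b(\gamma)$.  Then
$x \maps \Gamma_1 \to \CC^\times$ is a homomorphism, and
\begin{equation}\label{homothety}
  \chi(\gamma) = x(\gamma) + 2 + x(\gamma)^{-1}.
\end{equation}

\begin{claim}\label{claim}
  For every $k \in K$, the number $x(k)$ is a root of unity.
\end{claim}

Granting this, $\chi$ takes algebraic integer values on $K$.  By
Lemma~\ref{integral}, it does so on $N$.  Any $\gamma \in \Gamma_1$ has
a power $\gamma^n \in N$ with $n > 0$, and $x(\gamma)$ and
$x(\gamma)^{-1}$ are roots of $z^{2n} - (\chi(\gamma^n) - 2) z^n + 1$.
So they are algebraic integers, and by (\ref{homothety}) so is
$\tr^2 \rho(\gamma)$.  Thus $\rho$ is integral.

It remains to prove Claim~\ref{claim}.  Fix $g \in \Gamma_2$.  By
Lemma~\ref{invariance} and (\ref{homothety}), each $\gamma \in N$
satisfies $x(g \gamma g^{-1}) = x(\gamma)$ or
$x(g \gamma g^{-1}) = x(\gamma)^{-1}$.  Each of these equations defines
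a subgroup of $N$.  No group is a union of two proper subgroups, so one
of the equations holds on all of $N$.  In either case, $x|_N$ is
invariant under conjugation by $g^2$.  Hence it is invariant under
conjugation by $G$.

Let $g_1, \dots, g_d$ be coset representatives for $N$ in $G$.  The
transfer homomorphism $G \to N/[N,N]$ sends each $\gamma \in N$ to
$\prod_i g_i^{-1} \gamma g_i$ (see \cite[\S III.9]{Brown}).  Composing
it with $x$, we get a homomorphism
\[
  y \maps G \to \CC^\times
  \quad \text{with $y(\gamma) = x(\gamma)^d$ for all $\gamma \in N$.}
\]
So it suffices to show that $F$ has finite image in $H_1(G; \ZZ)$.
This image is $\coker(f^2 - 1)$, where $f$ is the action of $t$ on
$H_1(F; \ZZ)$.  Now $H_1(M_2; \ZZ) = \ZZ \oplus \coker(f - 1)$ and
$H_1(M_2; \ZZ/2\ZZ) = \ZZ/2\ZZ$, so $\det(f - 1)$ is odd.  As
$f^2 - 1 \equiv (f-1)^2 \pmod 2$, the integer $\det(f^2 - 1)$ is odd as
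well.  Therefore $\coker(f^2 - 1)$ is finite, and the claim and the
theorem follow.
\end{proof}

\section{The homological hypotheses}\label{hypotheses}

The homology of $M_1$ played no part in the proof.  That of $M_2$ was
used only to see that $K$ has finite image in $H_1(G; \ZZ)$.  For any
fibered $M_2$, define $F$, $G$, $N$, and $K$ as before.  Then $K$ lies
in the kernel $F \cap G$ of a surjection $G \to \ZZ$, so its image is
finite whenever $G$ has first Betti number one.  The same proof
therefore gives:

\begin{theorem}
  Let $M_1$ be a generic 1-cusped hyperbolic 3-manifold commensurable
  to a fibered manifold $M_2$.  Suppose the cover of $M_2$ corresponding
  to the kernel of $\pi_1(M_2) \to H_1(M_2; \ZZ/2\ZZ)$ has first Betti
  number one.  Then every reducible representation with character in
  $X_0(M_1)$ is integral.
\end{theorem}

\begin{exa}
  The condition on $M_2$ cannot be dropped.  According to
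  \cite[\S 8]{CD}, the census manifolds $M_1 = m035$ and $M_2 = m039$
  are generic and commensurable, $M_2$ fibers, and $X_0(M_1)$ contains
  a non-integral reducible character.  Their common double cover has
  two cusps, so its first Betti number is at least two.
\end{exa}

\end{document}
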